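\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Leven}{\substack{L\to\infty\\ L\text{ even}}}

\begin{document}
\title{Uniform positivity for dimers and lattice permutations\\ in $\Z^d$, $d>2$, by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Taggi's theorem on long-range order in the dimer model and in fully-packed lattice permutations in $\Z^d$, $d>2$. One argument covers every dimension and every number of colours in that theorem, including the three-dimensional dimer model, which previously needed a separate proof. The main observation is that the quadratic form behind the infrared bound couples the two halves of the torus through minus a perfect square. Elementary linear algebra then gives the infrared bound, and a single test function gives long-range order. The proof uses no spin representation, chessboard estimate, Gaussian domination or transfer matrix. It also extends the point-wise lower bound to all odd sites of the coordinate axes.
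\end{abstract}

\section{Introduction}

This paper concerns long-range order in the dimer model and in lattice permutations.

A configuration of the dimer model is a perfect matching of a graph. The monomer-monomer correlation measures how the number of perfect matchings changes when two vertices are deleted. In $\Z^2$ it decays like a power of the distance between them \cite{Dubedat,FisherStephenson}. Taggi \cite{Taggi} proved that it does not decay on the torus of dimension $d>2$. He obtained this as the case $N=2$ of a theorem on lattice permutations, in which the torus is covered by disjoint directed cycles of weight $N/2$ each and by one self-avoiding walk. That theorem also shows that the end-points of the walk are macroscopically far apart.

The known proofs follow the infrared-bound method of Fr\"ohlich, Simon and Spencer \cite{FSS}. In \cite{Taggi}, lattice permutations are embedded in a model of labelled and paired links, on a torus with additional virtual vertices. A chessboard estimate bounds a generating function of this model, and a case-by-case enumeration identifies its second-order coefficient. The resulting infrared bound is too weak for dimers in $d=3$. The corrected version of \cite{Taggi} therefore proves a second infrared bound for that case, by diagonalising a transfer matrix. The point-wise statements rely in addition on the site-monotonicity theorem of Lees and Taggi \cite{LeesTaggi}.

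Another route goes through complex spins. Salmhofer and Seiler \cite{SS} used it in $d\geq4$ for strongly coupled lattice gauge theories, which have a monomer-dimer representation. Klippel, Taggi and Wu \cite{KTW} combine a complex spin representation with Gaussian domination to treat $N=2$ with general edge weights. For nearest-neighbour weights, the hypothesis of their Theorem~3.1 holds exactly when $d\geq4$.

We work directly with the quadratic form $Q$ whose non-negativity is the infrared bound. If a function $u$ lives on one half of the torus and $\Theta u$ is its mirror image, we show that $-Q(u,\Theta u)$ is the squared norm of an explicit vector (Lemma~\ref{lemma:square}). This forces the constant function to be a lowest eigenvector of $Q$, and hence $Q\geq0$. The constant that completes the square is already small enough for dimers in dimension three. Apart from classical facts about the simple random walk, the proof is self-contained.

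Several ingredients have earlier sources. Reflection positivity for coloured loops goes back to Chayes, Pryadko and Shtengel \cite{CPS}; see also \cite{LeesTaggi}. The reflection of an extremiser in Lemma~\ref{lemma:folding} is borrowed from the usual proof of Gaussian domination; see \cite{DLS} and \cite[Theorem~5.6]{Biskup}. The use of the exact nearest-neighbour correlation and the constant $h_d$ below are from \cite{Taggi}. So is the observation that a commutator of monomer insertions produces the factor $2/3$ for dimers in $d=3$, which is made there within the transfer matrix argument. Lemma~\ref{lemma:monotonicity} is due to Lees and Taggi \cite{LeesTaggi}, and we include its proof. Our contributions are the identity of Lemma~\ref{lemma:square}, which lets one argument replace both derivations of the infrared bound in \cite{Taggi}, and the test function of Section~\ref{sect:order}, which gives a lower bound around every even site.

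\section{Definitions and main results}

Throughout, $d>2$, $N$ is a positive integer and $L\geq4$ is even. Let $(\T_L,\E_L)$ be the torus $\Z^d/L\Z^d$ with nearest-neighbour edges. We write $o$ for the origin, $\e_1,\dots,\e_d$ for the unit vectors, and $x\sim y$ for adjacency. The sets $\T_L^e$ and $\T_L^o$ consist of the sites with even and odd coordinate sum.

Let $r_d$ be the expected number of returns to the origin of the simple random walk on $\Z^d$. We use the classical estimates
\begin{equation}\label{eq:rw}
r_3<0.52,\qquad r_4<\tfrac13,\qquad r_d=O(1/d)\quad\text{as }d\to\infty;
\end{equation}
see \cite{Watson} for the first and \cite[Table~IV and Appendix~A]{HSS} for the others. As in \cite{Taggi}, put
\[
h_d:=r_d+\sqrt{r_d(1+r_d)},\qquad
\mathcal N_d:=\{N\geq1: Nh_d<2\}\cup\{1,2\}.
\]
Our lower bounds involve the constant
\begin{equation}\label{eq:constant}
c(d,N):=\frac1{2d}\Big(\frac2N-\kappa h_d\Big),
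\qquad\text{where}\quad
\kappa:=\begin{cases}1-\frac1d&\text{if }N=2,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
The next three theorems contain Theorems~2.1--2.3 of \cite{Taggi}. There the point-wise bounds are proved for odd $n$ up to a small multiple of $L$; here they hold for all odd $n$.

\paragraph{The dimer model.}
For $M\subset\T_L$, let $\mathcal D(M)$ be the set of perfect matchings of the subgraph induced on $\T_L\setminus M$. The monomer-monomer correlation is $\Xi_L(x):=|\mathcal D(\{o,x\})|/|\mathcal D(\emptyset)|$.

\begin{theorem}\label{theo:dimers}
Let $d>2$. Then $c(d,2)>0$, $c(d,2)=\frac1{2d}\big(1-O(d^{-1/2})\big)$ as $d\to\infty$, and
\[
\liminf_{\Leven}\frac1{|\T_L^o|}\sum_{x\in\T_L^o}\Xi_L(x)\geq c(d,2),
\qquad
\liminf_{\Leven}\ \min_{\substack{n\text{ odd}\\ 1\leq i\leq d}}\Xi_L(n\e_i)\geq c(d,2).
\]
Moreover, $\Xi_L(x)\leq\frac1{2d}$ for all $L$ and $x$.
\end{theorem}

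\paragraph{Lattice permutations.}
The main theorems of \cite{Taggi} concern zero monomer activity, so we define only the fully-packed model. Let $\Omega^\ell$ be the set of permutations $\pi$ of $\T_L$ with $\pi(z)\sim z$ for all $z$. Let $\Omega_{x,y}$ be the set of bijections $\pi:\T_L\setminus\{y\}\to\T_L\setminus\{x\}$ with the same property. For $\pi\in\Omega_{x,y}$, the arrows $z\to\pi(z)$ form a self-avoiding walk from $x$ to $y$, together with disjoint directed cycles which cover the remaining sites. In both cases $\mathcal L(\pi)$ denotes the number of cycles, including those of length two. Set
\[
Z^\ell:=\sum_{\pi\in\Omega^\ell}\Big(\frac N2\Big)^{\mathcal L(\pi)},
\qquad
Z(x,y):=\sum_{\pi\in\Omega_{x,y}}\Big(\frac N2\Big)^{\mathcal L(\pi)}.
\]
Let $\mathbb P_{L,N}$ be the probability measure on $\bigcup_x\Omega_{o,x}$ with weights proportional to $(N/2)^{\mathcal L(\pi)}$, and let $X$ be the last site of the walk.

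\begin{theorem}\label{theo:walk}
Let $d>2$ and $N\in\mathcal N_d$. There is $C=C(d,N)<\infty$ such that, for all large even $L$ and all $A\subset\T_L$,
\[
\mathbb P_{L,N}(X\in A)\leq C\,\frac{|A|}{L^d}.
\]
\end{theorem}

\paragraph{Uniform positivity.}
The two-point function is $G(x,y)=G_{L,N}(x,y):=Z(x,y)/Z^\ell$, and we write $G(x):=G(o,x)$. It is invariant under the automorphisms of the torus. In particular, $G(x,y)=G(y-x)=G(x-y)$. The following theorem implies the previous two.

\begin{theorem}\label{theo:main}
Let $d>2$ and $N\in\mathcal N_d$. Then $c(d,N)>0$ and
\begin{equation}\label{eq:main}
\liminf_{\Leven}\frac1{|\T_L^o|}\sum_{x\in\T_L^o}G(x)\geq c(d,N),
\qquad
\liminf_{\Leven}\ \min_{\substack{n\text{ odd}\\ 1\leq i\leq d}}G(n\e_i)\geq c(d,N).
\end{equation}
Moreover, $G(x)\leq\frac1{dN}$ for all $L$ and $x$.
\end{theorem}

\section{Proof description}

For real functions on a finite set, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Euclidean inner product and norm. We regard $G$ as a symmetric matrix acting on $\R^{\T_L}$. Let $P$ be the transition matrix of the simple random walk on $\T_L$, and let $\Delta:=2d(P-I)$ be the discrete Laplacian.

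\subsection{Part I: the Key Inequality}

In Section~\ref{sect:key} we prove the infrared bound in the following form.

\begin{theorem}[Key Inequality]\label{theo:key}
For every positive integer $N$ and every $v\in\R^{\T_L}$,
\[
\langle\Delta v,G\Delta v\rangle\leq\kappa\,\langle v,-\Delta v\rangle .
\]
\end{theorem}

With $1$ in place of $\kappa$, this is the Key Inequality of \cite{Taggi} at zero monomer activity. For $d=3$ and $N=2$ it is the bound with constant $2/3$ obtained there from the transfer matrix.

\subsection{Part II: long-range order}

We combine the Key Inequality with two exact values,
\begin{equation}\label{eq:exact}
G(x)=0\quad\text{if }x\in\T_L^e,
\qquad\qquad
G(x)=\frac1{dN}\quad\text{if }x\sim o.
\end{equation}
For the first, the torus and every cycle have an even number of sites. Hence so does the walk, and its end-points have opposite parity. For the second, adding the arrow $x\to o$ is a bijection from $\Omega_{o,x}$ to $\{\pi\in\Omega^\ell:\pi(x)=o\}$ which creates one cycle. By symmetry the latter set has weight $Z^\ell/(2d)$, so $\frac N2Z(o,x)=Z^\ell/(2d)$.

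The outcome, proved in Section~\ref{sect:order}, is a bound on the local average $\Gb(x):=\frac1{2d}\sum_{y\sim x}G(y)$.

\begin{proposition}\label{prop:local}
For every $d>2$ and every positive integer $N$,
\[
\liminf_{\Leven}\ \min_{x\in\T_L^e}\Gb(x)\geq c(d,N).
\]
\end{proposition}

Theorems~\ref{theo:walk} and~\ref{theo:main} are deduced from it in Section~\ref{sect:proofs}.

\subsection{The dimer model as a special case: proof of Theorem~\ref{theo:dimers}}

Restrict $\pi\in\Omega^\ell$ to the even sites and to the odd sites. This identifies $\Omega^\ell$ with $\mathcal D(\emptyset)\times\mathcal D(\emptyset)$. For odd $x$, the same operation identifies $\Omega_{o,x}$ with $\mathcal D(\emptyset)\times\mathcal D(\{o,x\})$. When $N=2$ all weights equal one, so $G_{L,2}(x)=\Xi_L(x)$. For even $x$ both sides vanish. Theorem~\ref{theo:dimers} now follows from Theorem~\ref{theo:main}, since $h_d=O(d^{-1/2})$ by \eqref{eq:rw}.\qed

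\section{Derivation of the Key Inequality}\label{sect:key}

\subsection{Edge labels}

We first write the weights as products over sites. Let $\Sigma:=\{0,1,\dots,N,*\}$. The label $0$ stands for an empty edge, the labels $1,\dots,N$ are colours, and $*$ stands for a cycle of length two. For a finite multiset $m$ of labels, define
\[
W(m):=\begin{cases}
1&\text{if the non-zero labels in $m$ are exactly two copies of one colour,}\\
\sqrt{N/2}&\text{if the non-zero labels in $m$ are exactly one copy of $*$,}\\
0&\text{otherwise.}
\end{cases}
\]
Let $\sigma\in\Sigma^{\E_L}$, and let $S$ be a list of sites, called \emph{sources}, with repetitions allowed. At a site $z$, form the multiset consisting of the labels of the $2d$ edges at $z$ and one extra label $1$ for each occurrence of $z$ in $S$. Let $W_z^S(\sigma)$ be the value of $W$ on this multiset. Then
\begin{equation}\label{eq:labels}
Z^\ell=\sum_\sigma\prod_{z\in\T_L}W_z^\emptyset(\sigma),
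\qquad
Z(x,y)=\sum_\sigma\prod_{z\in\T_L}W_z^{x,y}(\sigma).
\end{equation}
Indeed, without sources, a labelling of non-zero weight partitions the sites into $*$-edges and monochromatic undirected cycles. A $*$-edge receives the weight $N/2$ from its two end-points. An undirected cycle has $N$ colourings, which matches its two orientations of weight $N/2$ each. Sources at $x$ and $y$ force one further component, of weight one: a path of colour $1$ from $x$ to $y$, which is a single site if $x=y$.

A source can be absorbed into the label of an adjacent edge. Let $b$ be the $\Sigma\times\Sigma$ matrix whose only non-zero entries are $b(0,1)=1$ and $b(1,*)=\sqrt{2/N}$. For every multiset $m$ and label $a$,
\begin{equation}\label{eq:absorb}
W(m,a,1)=\sum_{a'\in\Sigma}b(a,a')\,W(m,a'),
\end{equation}
where the labels after $m$ are adjoined to it. For $a=0$ both sides are $W(m,1)$. For $a=1$ both are the indicator that $m$ contains only zeros. For all other $a$ both vanish.

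The commutator $bb^\tr-b^\tr b$ is the diagonal matrix with entries
\[
\gamma(0)=1,\qquad\gamma(1)=\frac2N-1,\qquad\gamma(a)=0\ \ (2\leq a\leq N),\qquad\gamma(*)=-\frac2N.
\]
Let $K$ be the expectation of $\gamma(\sigma_e)$ under the probability measure $\mu(\sigma):=\prod_zW_z^\emptyset(\sigma)/Z^\ell$. By symmetry it does not depend on the edge $e$. Since $\gamma\leq1$, we have $K\leq1$. If $N=2$, then $1-\gamma$ equals $0$ on an empty edge, $1$ on a coloured edge and $2$ on a $*$-edge. Its sum over the edges at a site is thus $\mu$-almost surely $2$, which gives $2d(1-K)=2$. In all cases, therefore,
\begin{equation}\label{eq:K}
K\leq\kappa.
\end{equation}

\subsection{Cutting the torus}

A \emph{half} of the torus is a set $H=\{x: x_i\in\{j+1,\dots,j+L/2\}\}$, where $1\leq i\leq d$ and $j\in\Z$. Its reflection $\Theta$ replaces $x_i$ by $2j+1-x_i$, and acts on functions by $\Theta u:=u\circ\Theta$. The complement of $H$ is $\Theta H$, which is a half with the same reflection. Let $\partial H$ be the set of sites of $H$ with a neighbour outside $H$. The edges leaving $H$ are exactly the edges $\{y,\Theta y\}$ with $y\in\partial H$.

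Fix $H$. For a list $S$ of sources in $H$, define a function $\psi_S$ on $\Sigma^{\partial H}$ by
\[
\psi_S(\tau):=\frac1{\sqrt{Z^\ell}}\sum_\sigma\prod_{z\in H}W_z^S(\sigma).
\]
Here each edge $\{y,\Theta y\}$ leaving $H$ has the fixed label $\tau_y$, and the sum is over the labels of the edges inside $H$. Write $\psi:=\psi_\emptyset$. Once $\tau$ is fixed, each sum in \eqref{eq:labels} is a product of a sum in $H$ and a sum in $\Theta H$. Reflecting the second factor, we see that $\psi(\tau)^2$ is the $\mu$-probability of the labels $\tau$, and that
\begin{equation}\label{eq:gram}
G(x,\Theta y)=\langle\psi_x,\psi_y\rangle,
\qquad
G(x,y)=\langle\psi_{x,y},\psi\rangle
\qquad(x,y\in H).
\end{equation}
For $y\in\partial H$, let $b_y$ be the matrix $b$ acting on the variable $\tau_y$. Applying \eqref{eq:absorb} at the site $y$, with $a=\tau_y$, gives
\begin{equation}\label{eq:insert}
\psi_y=b_y\psi,\qquad\psi_{x,y}=b_y\psi_x\qquad(x\in H,\ y\in\partial H).
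\end{equation}
This includes the case $x=y$, in which $m$ contains the other source.

\subsection{Completing the square}

Consider the symmetric bilinear form on $\R^{\T_L}$ given by
\begin{equation}\label{eq:Q}
Q(u,v):=K\langle u,-\Delta v\rangle-\langle\Delta u,G\Delta v\rangle .
\end{equation}

\begin{lemma}\label{lemma:square}
Let $u$ be supported in a half $H$. Put $\xi:=\sum_{x\in H}(\Delta u)(x)\,\psi_x$ and $B:=\sum_{y\in\partial H}u(y)\,b_y$. Then
\[
Q(u,\Theta u)=-\|\xi+B^\tr\psi\|^2 .
\]
\end{lemma}

\begin{proof}
Let $p:=\mathbf 1_H\Delta u$ and $q:=\mathbf 1_{\partial H}u$. Both are supported in $H$, and
\[
\Delta u=p+\Theta q,\qquad\Delta\Theta u=\Theta p+q.
\]
By reflection invariance of $G$, followed by \eqref{eq:gram} and \eqref{eq:insert},
\begin{align*}
\langle\Delta u,G\Delta\Theta u\rangle
&=\langle p,G\Theta p\rangle+2\langle p,Gq\rangle+\langle q,G\Theta q\rangle\\
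&=\|\xi\|^2+2\langle B\xi,\psi\rangle+\|B\psi\|^2 .
\end{align*}
For $y\neq y'$ the matrices $b_y$ and $b_{y'}^\tr$ act on different variables, so they commute. Hence $BB^\tr-B^\tr B$ is multiplication by $\sum_{y\in\partial H}u(y)^2\gamma(\tau_y)$. Averaging with respect to $\psi(\tau)^2$, we get
\[
K\langle u,\Delta\Theta u\rangle=K\|q\|^2=\langle\psi,(BB^\tr-B^\tr B)\psi\rangle=\|B^\tr\psi\|^2-\|B\psi\|^2 .
\]
Adding the last two displays gives $-Q(u,\Theta u)=\|\xi\|^2+2\langle\xi,B^\tr\psi\rangle+\|B^\tr\psi\|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:key}}

The remaining step is linear algebra. For a bilinear form $R$, write $R(v):=R(v,v)$.

\begin{lemma}\label{lemma:folding}
Let $R$ be a symmetric bilinear form on $\R^{\T_L}$. Suppose that, for every half $H$, the form is invariant under $\Theta$ and satisfies $R(u,\Theta u)\leq0$ for all $u$ supported in $H$. Then the constant function $\mathbf 1$ minimises $R(v)/\|v\|^2$ over $v\neq0$.
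\end{lemma}

\begin{proof}
Subtracting a multiple of $\langle\cdot,\cdot\rangle$ from $R$ preserves the hypotheses, because $\langle u,\Theta u\rangle=0$. So we may assume that the minimum is zero. Call $v$ \emph{null} if $R(v)=0$.

Given a null $v$ and a half $H$, write $v=u+\Theta w$ with $u$ and $w$ supported in $H$. Expanding both sides shows that
\[
R(u+\Theta u)+R(w+\Theta w)=2R(v)+2R\big(u-w,\Theta(u-w)\big).
\]
The right-hand side is at most zero and both terms on the left are non-negative. Hence $u+\Theta u$, the reflection-symmetric function which agrees with $v$ on $H$, is null.

Suppose that a null function equals $1$ on a box $I_1\times\dots\times I_d$ of cyclic intervals, where $I_i=\{j+1,\dots,j+s\}$ and $s<L$. Apply the previous paragraph to the half $\{x:x_i\in\{j+1,\dots,j+L/2\}\}$. The new null function equals $1$ on a box whose $i$-th side has $\min(2s,L)$ points and whose other sides are unchanged. A suitable multiple of a minimiser equals $1$ at one site. Starting from it, finitely many such steps show that $\mathbf 1$ is null.
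\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:key}]
The matrices $\Delta$ and $G$ commute with every reflection. Together with Lemma~\ref{lemma:square}, this shows that $Q$ satisfies the hypotheses of Lemma~\ref{lemma:folding}. Since $Q(\mathbf 1)=0$, we obtain $Q(v)\geq0$ for all $v$. The theorem follows from \eqref{eq:Q}, \eqref{eq:K} and $\langle v,-\Delta v\rangle\geq0$.
\end{proof}

\section{Long-range order from a test function}\label{sect:order}

For $x\neq o$, let $\eta:=\mathbf 1_{\{o\}}-\mathbf 1_{\{x\}}$. Since $\eta$ sums to zero, there is $f\in\R^{\T_L}$, unique up to an additive constant, with $(I-P)f=\eta$. Define $\varrho_L(x)$ by
\[
\langle f,\eta\rangle=2\big(1+\varrho_L(x)\big).
\]
The left-hand side is $2d$ times the effective resistance between $o$ and $x$. The following estimate for it is standard.

\begin{lemma}\label{lemma:resistance}
For $d>2$, we have $\limsup_{L\to\infty}\max_{x\neq o}\varrho_L(x)\leq r_d$.
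\end{lemma}

\begin{proof}
The eigenvalues of $P$ are $D_d(k):=\frac1d\sum_{i=1}^d\cos k_i$, with $k\in\frac{2\pi}L\Z^d\cap(-\pi,\pi]^d$. By Parseval's identity and the finite geometric series, for every even $m>0$,
\[
1+\varrho_L(x)=\frac1{L^d}\sum_{k\neq0}\frac{1-\cos(k\cdot x)}{1-D_d(k)}
\leq\sum_{j=0}^{m-1}\big(P^j(o,o)-P^j(o,x)\big)+\frac2{L^d}\sum_{k\neq0}\frac{D_d(k)^m}{1-D_d(k)} .
\]
For $L>m$, the numbers $P^j(o,o)$ are the return probabilities on $\Z^d$, so the first sum on the right is at most $1+r_d$. The second term does not depend on $x$. Since $1-D_d(k)\geq2|k|^2/(\pi^2d)$, the modes with $|k|\leq\delta$ contribute $O(\delta^{d-2})$ to it, uniformly in $L$. As $L\to\infty$ it therefore converges to $2(2\pi)^{-d}\int_{[-\pi,\pi]^d}D_d^m/(1-D_d)$. This integral tends to zero as $m\to\infty$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
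By \eqref{eq:exact}, $\Gb(o)=\frac1{dN}\geq c(d,N)$. Let $x\neq o$ be even and let $t>0$. We use Theorem~\ref{theo:key} in the form
\begin{equation}\label{eq:keyP}
\big\langle(I-P)v,\,G(I-P)v\big\rangle\leq\frac\kappa{2d}\big\langle v,(I-P)v\big\rangle,
\end{equation}
with the test function
\[
v:=(1+t)f-t\eta,\qquad\text{for which}\qquad(I-P)v=\eta+tP\eta .
\]
The function $\eta$ is supported on even sites and $P\eta$ on odd sites. By \eqref{eq:exact}, $G$ couples only sites of opposite parity. The left-hand side of \eqref{eq:keyP} thus equals
\[
2t\langle\eta,GP\eta\rangle=4t\big(\Gb(o)-\Gb(x)\big).
\]
On the right-hand side, $\|\eta\|^2=2$ and $\langle\eta,P\eta\rangle=0$ give
\[
\big\langle v,(I-P)v\big\rangle=(1+t)^2\langle f,\eta\rangle-4t(1+t)+2t^2=2+2(1+t)^2\varrho_L(x).
\]
Consequently,
\[
\Gb(x)\geq\frac1{dN}-\frac\kappa{2d}\cdot\frac{1+(1+t)^2\varrho_L(x)}{2t}.
\]
Choose $t=\sqrt{(1+r_d)/r_d}$, so that $\big(1+(1+t)^2r_d\big)/(2t)=h_d$, and apply Lemma~\ref{lemma:resistance}.
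\end{proof}

\section{Proof of Theorems~\ref{theo:walk} and~\ref{theo:main}}\label{sect:proofs}

To pass from local averages to single sites we use the following inequalities of Lees and Taggi \cite{LeesTaggi}, which can be read off from \eqref{eq:gram}.

\begin{lemma}\label{lemma:monotonicity}
If $z\in\T_L$ has an odd coordinate $z_i=n$, then $G(z)\leq G(n\e_i)\leq\frac1{dN}$.
\end{lemma}

\begin{proof}
Consider the reflection $x_i\mapsto n-x_i$. The sites $o$ and $y:=z-n\e_i$ have the same $i$-th coordinate, so they lie in the same half. Their images are $n\e_i$ and $z$. By \eqref{eq:gram},
\[
0\leq\|\psi_o-\psi_y\|^2=2G(n\e_i)-2G(z).
\]
Next take $H=\{x:x_i\in\{1,\dots,L/2\}\}$. For $1\leq j\leq L/2-2$, again by \eqref{eq:gram},
\[
0\leq\|\psi_{j\e_i}-\psi_{(j+2)\e_i}\|^2=G\big((2j-1)\e_i\big)-2G\big((2j+1)\e_i\big)+G\big((2j+3)\e_i\big).
\]
So the sequence $G(\e_i),G(3\e_i),\dots,G((L-1)\e_i)$ is convex. Its first and last terms equal $\frac1{dN}$ by \eqref{eq:exact}, and hence no term is larger.
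\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The average of $G$ over $\T_L^o$ equals the average of $\Gb$ over $\T_L^e$. Proposition~\ref{prop:local} therefore gives the first bound in \eqref{eq:main}.

For the second, let $n$ be odd. Every neighbour of the even site $n(\e_1+\e_2)$ has its first or its second coordinate equal to $n$. By Lemma~\ref{lemma:monotonicity} and the symmetry between the axes,
\[
G(n\e_i)\geq\Gb\big(n(\e_1+\e_2)\big),
\]
and Proposition~\ref{prop:local} applies again. The upper bound $G\leq\frac1{dN}$ also follows from Lemma~\ref{lemma:monotonicity}, since every odd site has an odd coordinate and $G$ vanishes at even sites.

It remains to check that $c(d,N)>0$. This is immediate from \eqref{eq:constant} if $Nh_d<2$. For $N\in\{1,2\}$ we use the same numerical estimates as \cite{Taggi}. If $d=3$, then \eqref{eq:rw} gives $h_3<1.41$, so $h_3<2$ and $\frac23h_3<1$, as required. If $d\geq4$, then $D_d(k)$ is the average of the $d$ values of $D_{d-1}$ obtained by omitting one coordinate of $k$. Jensen's inequality in the classical formula $1+r_d=(2\pi)^{-d}\int_{[-\pi,\pi]^d}(1-D_d)^{-1}$ gives $r_d\leq r_{d-1}$. Hence $r_d\leq r_4<\frac13$, so $h_d<1$, which covers both values of $N$.
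\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:walk}]
By Theorem~\ref{theo:main}, $\sum_{x\in\T_L}G(x)\geq c(d,N)L^d/4$ for all large even $L$, and $G\leq\frac1{dN}$. Therefore
\[
\mathbb P_{L,N}(X\in A)=\frac{\sum_{x\in A}G(x)}{\sum_{x\in\T_L}G(x)}\leq\frac4{dN\,c(d,N)}\cdot\frac{|A|}{L^d}.\qedhere
\]
\end{proof}

\end{document}
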